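\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\harm}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Reaching the Core in Dynamic Allocation of Public Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the repeated allocation of public goods to $n$ agents over $T$ rounds without money. Values are private, i.i.d.\ across rounds and arbitrarily correlated across agents, and allocations have submodular costs. Onyeze, Lin, Banerjee and Tardos gave a distribution-agnostic mechanism with an approximate Nash equilibrium whose outcome approximates the core within the harmonic factor $\harm_n$.

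We remove this factor. Our mechanism is a pseudo-market in which each agent declares one number, the average surplus she expects, and is withdrawn from the market if she falls too far behind it. For every distribution it has an approximate equilibrium in value-scaling strategies whose outcome is in the core with no multiplicative loss and with additive error of the optimal order $T^{-1/2}$. The equilibrium withstands all adaptive deviations, including those of coalitions, and a pure public good is never withheld from anyone. Moreover, \emph{every} approximate equilibrium in value-scaling strategies, and every approximate strong equilibrium, is close to the core. We show that no distribution-agnostic mechanism gives a comparable guarantee for all approximate Nash equilibria.
\end{abstract}

\section{Introduction}

Suppose that several laboratories share an instrument that can be operated on only a limited number of days, and whose output is useful to all of them. Each laboratory learns privately how much it values each day. A natural way to choose the days without money is to hand out artificial credits and split the cost of each day among those who want it. This invites free riding: a laboratory that expects the others to pay will understate its value and keep its credits.

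Onyeze, Lin, Banerjee and Tardos~\cite{OLBT} formalized this problem. In each of $T$ rounds a principal decides which of $n$ agents get access to which of $m$ goods, subject to a bound on the total cost. Values and costs come from a distribution $\D$ that the principal does not know. Each agent has a share of the cost budget. The benchmark is the \emph{core}: no coalition should be able to use its combined share to make all its members better off. An allocation is in the $(\gamma,\delta)$-approximate core if no coalition can raise every member's average utility from $U$ to more than $(1+\gamma)U+\delta$.

The main theorem of~\cite{OLBT} (Theorems~3.5 and~7.2 there) runs a one-shot monetary mechanism with artificial credits. It gives an approximate equilibrium in the $(\gamma,o(1))$-approximate core, where $\gamma$ is the dead-weight loss of the one-shot mechanism. It requires either that agents be forbidden to do anything but scale their values, or that the one-shot mechanism be truthful. For unrestricted agents this gives $\gamma=\harm_n-1$, where $\harm_n=\sum_{k\le n}1/k$. They also show that, under mild conditions, truthful building blocks force $\gamma=\Omega(\log n)$. This leaves open whether the logarithmic loss is inherent in the problem. We show that it is not.

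\subsection{Overview of Results and Techniques}

Our main result (Theorem~\ref{thm:main}) can be summarized as follows.
\begin{quote}
\emph{There is a distribution-agnostic mechanism that has, for every $\D$, a profile of value-scaling strategies from which no coalition can profitably deviate, up to $o(1)$, and whose outcome is in the $(0,o(1))$-approximate core with high probability.}
\end{quote}
The result covers any number of goods and all submodular costs. Its error bounds are uniform in $\D$, and it drops the absolute continuity assumed in~\cite{OLBT}. At any fixed confidence level the additive error is $O(T^{-1/2})$. In the worst case over $\D$ this order is unavoidable even for one agent~\cite[Section~2.2]{OLBT}.

\medskip\noindent\emph{Reserves in Place of Truthfulness.}
In each round we use an efficient, budget-balanced cost-sharing rule, which is not truthful. An agent's \emph{surplus} is her bid for what she receives minus her payment. Before play starts she declares a \emph{reserve}. If her cumulative surplus ever falls well below what the reserve predicts, all her later bids are set to zero.

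Suppose the other agents declare their true expected surpluses. A deviator must leave each of them that surplus for as long as she wants their contributions. The cost shares are such that, whichever agents she keeps, the surplus left over is at most her own equilibrium surplus. The mechanism never has to identify the deviator, which is why correlation causes no difficulty.

\medskip\noindent\emph{The Role of the Extra Message.}
The same outcome is supported in the unmodified reduction of~\cite{OLBT} if agents enforce their reserves themselves. Alternatively, the reserve can be encoded in the scaling factor, so that agents send nothing but scaled values (Corollary~\ref{cor:variants}).

\medskip\noindent\emph{Beyond Focal Equilibria.}
The guarantee of~\cite{OLBT} concerns \emph{focal} equilibria, in which every budget lasts exactly to the end of the horizon. Our mechanism needs no such selection. Every approximate equilibrium in value-scaling strategies is close to the core, whatever scales and reserves it uses. The same holds, in expected utilities, for every approximate strong equilibrium in arbitrary strategies (Theorem~\ref{thm:all}).

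\medskip\noindent\emph{Limits.}
One might ask that \emph{all} approximate Nash equilibria be close to the core. We show that any distribution-agnostic mechanism that always has a core equilibrium also has, on some instance, an $e^{-\Omega(n)}$-equilibrium that misses the core by any prescribed constant factor (Theorem~\ref{thm:lower}). We also show that the equilibrium strategies must depend on $\D$, as they do here and in~\cite{OLBT} (Proposition~\ref{prop:knowledge}).

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the model and the one-shot rules. Section~\ref{sec:mech} presents the mechanism and the main theorems. Section~\ref{sec:core} relates spending to the core, Section~\ref{sec:eq} analyzes equilibria, and Section~\ref{sec:lower} proves the lower bounds. The remaining proofs are in the appendices.

\paragraph{Related Work.}
The closest work is~\cite{OLBT}. We take from it the model, the use of a cost-sharing rule with artificial credits, and the argument that scaled values which exhaust all budgets lead to the core. Its truthful building blocks are due to Moulin and Shenker~\cite{MS} and Dobzinski and Ovadia~\cite{DO}, and its lower bound uses~\cite{DMRS}.

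Foley~\cite{Foley} showed that Lindahl equilibria lie in the core. Fain et al.~\cite{FGM,FMS} brought this benchmark to computational social choice, and Kroer and Peters~\cite{KP} compute Lindahl equilibria when goods have funding caps. Rescaling utilities until a transferable-utility solution needs no transfers goes back to Shapley~\cite{Shapley}. Our one-shot rules rest on Edmonds' theory of polymatroids~\cite{Edmonds}. In static economies with complete information and a private good, Lindahl or core outcomes can be fully implemented~\cite{Hurwicz79,Walker,BL}, also in Nash and strong equilibrium simultaneously~\cite{Tian}. A bid together with a reserve resembles a truthful contribution schedule of Bernheim and Whinston~\cite{BW}.

Supporting approximate equilibria by statistical tests with sublinear slack is an idea of Radner~\cite{Radner}. Linking many decisions substitutes for money when the designer knows the distribution~\cite{JS,GBI}. Bounding a deviator's payoff by efficiency, together with lower bounds on the payoffs of the others, is central to the work of Escobar and Toikka~\cite{ET} and to the guaranteed-utility mechanisms of Cs\'oka et al.~\cite{CLRT,Csoka}. The latter also remove agents whose virtual accounts drift too far, and~\cite{Csoka} is prior-free at the price of lower guarantees. These mechanisms assume that types evolve independently across agents.

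\section{Preliminaries}\label{sec:prelim}

Let $E=[n]\times[m]$, $E_S=S\times[m]$ and $E_i=E_{\{i\}}$. For $x\in\R^E$ and $A\subseteq E$ write $x(A)=\sum_{e\in A}x_e$ and $x_i(A)=x(A\cap E_i)$. We use Hoeffding's maximal inequality~\cite{Hoeffding}: for independent $X_1,\dots,X_T\in[0,r]$,
\[
\Pr\Big[\max_{t\le T}\Big|\sum_{u\le t}(X_u-\E X_u)\Big|>x\Big]\le 2e^{-2x^2/(r^2T)}.
\]

\subsection{Dynamic Allocation of Public Goods}

There are $T\ge2$ rounds. In round $t$, values $V[t]\in[0,1]^E$ and a cost function $c[t]:2^E\to[0,1]$ are drawn from $\D$, independently of other rounds. Cost functions are monotone and submodular, with $c(\emptyset)=0$. Nothing else is assumed about $\D$. Agent $i$ observes $c[t]$ and her own values $V_i[t]$. The principal observes $c[t]$ and the agents' messages, and irrevocably chooses $A[t]\subseteq E$, where $(i,k)\in A[t]$ means that $i$ has access to good $k$.

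Agent $i$ has a share $\alpha_i>0$. Write $\alpha_S=\sum_{i\in S}\alpha_i$, $\alpha=\alpha_{[n]}\le1$ and $a=\min_i\alpha_i$. An allocation $\cA=(A[t])_{t\le T}$ has cost $\sum_tc[t](A[t])$, and it is \emph{feasible} if this is at most $\alpha T$. It gives agent $i$ the utility
\[
U_i(\cA)=\frac1T\sum_{t\le T}V_i[t](A[t]).
\]
The \emph{single-good setting} is the case $m=1$ with $c(A)=1$ for all $A\ne\emptyset$. A mechanism is \emph{distribution-agnostic} if it does not depend on $\D$. As in~\cite{OLBT}, strategies may depend on $\D$.

Our $O(\cdot)$ hides only factors polynomial in $n$, $m$ and $1/a$. The symbols $o(1)$ and ``w.h.p.'' (with probability $1-o(1)$) refer to $T\to\infty$.

\subsection{Core Allocations and Equilibria}

\begin{definition}[Approximate Core~\cite{OLBT}]
A feasible $\cA$ is in the \emph{$(\gamma,\delta)$-approximate core} if there is no nonempty $S\subseteq[n]$ and allocation $\widetilde\cA$ of cost at most $\alpha_ST$ with $U_i(\widetilde\cA)>(1+\gamma)U_i(\cA)+\delta$ for all $i\in S$.
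\end{definition}
The blocking allocation $\widetilde\cA$ is chosen in hindsight.

\begin{definition}[Approximate Equilibria]
A strategy profile is an \emph{$\eps$-equilibrium} if no agent can raise her expected utility by more than $\eps$ with any adaptive strategy. It is an \emph{$\eps$-strong equilibrium} if no nonempty coalition, whose members may pool their information and randomness, has an adaptive deviation that raises the expected utility of every member by more than $\eps$.
\end{definition}

\subsection{Sharing Rules for One-Shot Allocation}

Let $Q(c)=\{q\in\R_+^E:q(A)\le c(A)\text{ for all }A\subseteq E\}$. A set $A$ is \emph{tight} for $q\in Q(c)$ if $q(A)=c(A)$. By submodularity a union of tight sets is tight, so there is a largest one.

\begin{definition}[Sharing Rule]
A \emph{sharing rule} maps bids $b\in\R_+^E$ and a cost function $c$ to a coordinatewise maximal element $q$ of $\{q\in Q(c):q\le b\}$. The map must be measurable, and continuous in $b$. The rule allocates the largest tight set $A^*=A^*(b,c)$. Agent $i$ pays $p_i=q_i(A^*)$ and has \emph{surplus} $s_i=b_i(A^*)-p_i$.
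\end{definition}

The Euclidean projection of $b$ onto $Q(c)$ is always a sharing rule. Indeed, it is continuous, it is at most $b$ because $Q(c)$ is down-closed, and any larger feasible vector below $b$ would be closer to $b$.

In the single-good setting, $q=b/\max\{1,b(E)\}$ is also a sharing rule. It is the proportional mechanism of~\cite{OLBT}. In that setting every sharing rule has $A^*\in\{\emptyset,E\}$, so it never excludes anyone.

\begin{lemma}\label{lem:share}
Every sharing rule has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\sum_ip_i=c(A^*)$, $\ 0\le p_i\le\min\{1,b_i(E)\}$, and $0\le s_i\le b_i(E)$.
\item $\sum_{i\in S}b_i(A)-c(A)\le\sum_{i\in S}s_i$ for all $S\subseteq[n]$ and $A\subseteq E$.
\item If $b\le b'$, then $A^*(b,c)\subseteq A^*(b',c)$.
\item If $b_e\ge1$, then $e\in A^*$.
\end{enumerate}
\end{lemma}
These are standard polymatroid facts; Appendix~\ref{app:share} has a proof.

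\section{A Pseudo-Market with Reserves}\label{sec:mech}

\subsection{The Mechanism}

Fix any sharing rule, and let $L=m\sqrt{T\ln T}$. Note that $L\ge m$. The mechanism tracks each agent's total payment $P_i[t]$ and total surplus $\Sigma_i[t]$ over rounds $1,\dots,t$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1} (Pseudo-Market with Reserves).
Each agent $i$ declares a reserve $\pi_i\in[0,m]$ and starts out \emph{active}. In round $t=1,\dots,T$:
\begin{enumerate}
\item Each agent submits a report $\widetilde V_i[t]\in\R_+^m$.
\item An active agent $i$ is permanently \emph{retired} if
\begin{enumerate}[label=(R\arabic*)]
\item $\Sigma_i[t-1]<\pi_i\,(t-1)-L$, or
\item $\widetilde V_i[t]\ne0$ and $P_i[t-1]>\min\{\alpha_i(t-1)+L,\ \alpha_iT-1\}$.
\end{enumerate}
\item Draw $z[t]$ uniformly from $[1-1/T,1]$. For $e\in E_i$, set the bid $b_e[t]=\min\{z[t]\widetilde V_e[t],1\}$ if $i$ is still active, and $b_e[t]=0$ otherwise.
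\item Allocate $A[t]=A^*(b[t],c[t])$. Add the payments $p_i[t]$ and surpluses $s_i[t]$ to the totals, and publish the reports and totals.
\end{enumerate}
\end{minipage}}
\end{center}

The factor $z[t]$ only breaks ties. A retired agent is treated like an agent who bids zero, so in the single-good setting she keeps her access. An agent pays at most $1$ per round, and nothing when she bids zero. Hence (R2) gives
\begin{equation}\label{eq:budget}
P_i[t]\le\min\{\alpha_it+L+1,\ \alpha_iT\}\qquad\text{for all $i$ and $t$.}
\end{equation}
Since payments cover costs, the allocation is feasible under any strategies.

\subsection{Value-Scaling Strategies and Core Outcomes}

A \emph{value-scaling strategy} $(\lambda_i,\pi_i)$ declares $\pi_i$ and reports $\lambda_iV_i[t]$ in every round, where $\lambda_i\ge0$. (In the notation of~\cite{OLBT}, $\lambda_i=1/\beta_i$.)

\begin{theorem}\label{thm:main}
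For every $\D$, Algorithm~1 has a profile of value-scaling strategies with the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is an $\eps$-strong equilibrium for $\eps=\frac{8nm^2}{a}\sqrt{\frac{\ln T}{T}}$. This holds even if the deviators know all values and costs of all rounds in advance.
\item For every $\eta\in(0,1)$, with probability at least $1-\eta-4n/T^2$, its allocation is in the $(0,\delta)$-approximate core for $\delta=\frac{6m}{a}\sqrt{\frac{\ln(2n/\eta)}{T}}$.
\end{enumerate}
\end{theorem}

The next theorem shows that the core is not just one of many outcomes that reserves can support.

\begin{theorem}\label{thm:all}
For every $\D$ and $\eps\ge0$, the following hold for Algorithm~1.
\begin{enumerate}[label=(\alph*)]
\item For every $\eta\in(0,1)$, the allocation of any $\eps$-equilibrium in value-scaling strategies is, with probability at least $1-\eta$, in the $(0,\delta)$-approximate core for $\delta=O\big(\sqrt{(\eps+T^{-1/2})/\eta}\big)$.
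\item Let $u_1,\dots,u_n$ be the expected utilities of any $\eps$-strong equilibrium. Let $S\ne\emptyset$, and let $y=y(V,c)\subseteq E$ be a possibly randomized policy with $\E\,c(y)\le\alpha_S$. Then some $i\in S$ has $\E\,V_i(y)\le u_i+\eps+O\big(\sqrt{\ln T/T}\big)$.
\end{enumerate}
\end{theorem}

For a direct comparison with~\cite{OLBT}, recall their reduction. It gives agent $i$ a budget of $\alpha_iT$ credits and runs the one-shot mechanism on the reports. It replaces an agent's report by zero once her remaining budget is below her largest possible payment. There are no reserves. The following is proved in Appendix~\ref{app:variants}.

\begin{corollary}\label{cor:variants}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose that values are absolutely continuous given the cost function. Then the reduction of~\cite{OLBT}, applied to any sharing rule, has a profile of adaptive strategies satisfying both conclusions of Theorem~\ref{thm:main}.
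\item There is a distribution-agnostic mechanism whose only messages are the reports, and which has the following property. For every $\D$, it has an $o(1)$-strong equilibrium in which each agent reports a fixed multiple of her values and the allocation is w.h.p.\ in the $(0,o(1))$-approximate core.
\end{enumerate}
\end{corollary}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:all}(a) have four steps.
\begin{enumerate}
\item On any sample path, value-scaling agents who nearly exhaust their budgets cannot block (Lemma~\ref{lem:core}).
\item There are scales at which every agent spends her share in expectation or receives almost everything she values (Lemma~\ref{lem:scales}).
\item With these scales, and reserves equal to expected surpluses, no coalition can gain (Lemma~\ref{lem:deviation}).
\item In any value-scaling profile, an agent who both leaves credits unspent and misses goods has a profitable deviation (Lemma~\ref{lem:leftover}).
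\end{enumerate}
Theorem~\ref{thm:all}(b) is proved in Appendix~\ref{app:strong}.

\section{From Spending to the Core}\label{sec:core}

Let $W[t]=z[t]V[t]$, so that $W_e[t]\le V_e[t]\le W_e[t]+1/T$. We omit the round index when it is clear. Say that agent $i$ \emph{bids at scale} $\lambda_i$ if $b_e=\min\{\lambda_iW_e,1\}$ for all $e\in E_i$. In that case $\lambda_iW_e-b_e$ is nonnegative on $E_i$, and it vanishes outside $A^*$ by Lemma~\ref{lem:share}(iv). Therefore
\begin{equation}\label{eq:cap}
\lambda_i\big(W_i(A)-W_i(A^*)\big)\le b_i(A)-b_i(A^*)\qquad\text{for all }A\subseteq E.
\end{equation}

\begin{lemma}\label{lem:core}
Consider any run with allocation $\cA$. Suppose that each member $i$ of $S\neq\emptyset$ bids at a fixed scale $\lambda_i>0$ in rounds $1,\dots,\tau$. Then for every $\widetilde\cA$ of cost at most $\alpha_ST$, some $i\in S$ satisfies
\[
T\big(U_i(\widetilde\cA)-U_i(\cA)\big)\le\frac{\alpha_iT-P_i[\tau]}{\lambda_i}+m(T-\tau)+m.
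\]
\end{lemma}
\begin{proof}
In each round $t\le\tau$, \eqref{eq:cap} and Lemma~\ref{lem:share}(ii) give
\[
\sum_{i\in S}\lambda_i\big(W_i(\widetilde A)-W_i(A)\big)\le\sum_{i\in S}\big(b_i(\widetilde A)-s_i-p_i\big)\le c(\widetilde A)-\sum_{i\in S}p_i .
\]
Summed over $t\le\tau$, the right side is at most $\sum_{i\in S}(\alpha_iT-P_i[\tau])$. So some $i\in S$ has
\[
\lambda_i\sum_{t\le\tau}\big(W_i(\widetilde A)-W_i(A)\big)\le\alpha_iT-P_i[\tau].
\]
Replacing $W$ by $V$ increases the sum by at most $m$. The last $T-\tau$ rounds add at most $m$ each.
\end{proof}

\section{Equilibrium Outcomes}\label{sec:eq}

\subsection{The Focal Profile}

For $\lambda\in(0,\infty)^n$, let $\bar p_i(\lambda)$ be the expected one-round payment of agent $i$ when every agent $j$ bids at scale $\lambda_j$.

\begin{lemma}\label{lem:scales}
There is $\lambda\in\prod_i[\alpha_i/m,T]$ such that $\bar p_i(\lambda)\le\alpha_i$ for all $i$, with equality whenever $\lambda_i<T$.
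\end{lemma}
\begin{proof}
We first show that $\bar p_i$ is continuous. Fix $\lambda$, $V$ and $c$. By Lemma~\ref{lem:share}(iii), the allocated set is nondecreasing in $z\in(0,\infty)$, so it jumps at no more than $nm$ values of $z$. Almost surely the drawn $z$ is not one of them. The allocated sets at $(1-h)\lambda$ and $(1+h)\lambda$ then agree for small $h>0$, and by monotonicity the allocated set is constant near $\lambda$. As $q$ is continuous in $b$, the payment is almost surely continuous at $\lambda$. Bounded convergence gives the claim.

Now map each $\lambda_i$ to the point of $[\alpha_i/m,T]$ nearest to $\lambda_i+\alpha_i-\bar p_i(\lambda)$. By Brouwer's theorem this map has a fixed point. There, $\bar p_i<\alpha_i$ forces $\lambda_i=T$. Likewise $\bar p_i>\alpha_i$ forces $\lambda_i=\alpha_i/m$, which is impossible because $\bar p_i\le m\lambda_i$.
\end{proof}

Fix such a $\lambda$. The \emph{reference run} is the hypothetical run in which everyone bids at these scales in all rounds and nobody is retired. Denote its bids, allocations, payments and surpluses by $b^\circ[t]$, $A^\circ[t]$, $p_i^\circ[t]\in[0,1]$ and $s_i^\circ[t]\in[0,m]$. They are i.i.d.\ across rounds. The \emph{focal profile} uses the scales $\lambda_i$ and the reserves
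\[
\pi_i=\E\,s_i^\circ[1].
\]
Call $i$ \emph{saturated} if $\lambda_i=T$. By Lemma~\ref{lem:share}(iv), in the reference run a saturated agent receives every $e\in E_i$ with $W_e\ge1/T$, so
\begin{equation}\label{eq:sat}
W_i(E)-W_i(A^\circ)\le m/T\qquad\text{in every round.}
\end{equation}
Define
\[
M=\max_{i,t}\Big|\sum_{u\le t}\big(p_i^\circ[u]-\bar p_i(\lambda)\big)\Big|,\qquad
\cG=\Big\{M\le L\ \text{ and }\ \max_{i,t}\Big|\sum_{u\le t}\big(s_i^\circ[u]-\pi_i\big)\Big|\le L\Big\}.
\]
Hoeffding's maximal inequality gives $\Pr[\cG]\ge1-4n/T^2$.

\begin{lemma}\label{lem:path}
On $\cG$, the focal run has no retirements in the first $\tau$ rounds, for some $\tau\in\{0,\dots,T\}$ with $T-\tau\le(M+1)/a$. In these rounds it agrees with the reference run.
\end{lemma}
\begin{proof}
The two runs agree before the first retirement. Suppose it occurs in round $\tau+1$, and take $\tau=T$ if there is none. On $\cG$ every agent has $\Sigma_i[\tau]\ge\pi_i\tau-L$ and $P_i[\tau]\le\alpha_i\tau+M\le\alpha_i\tau+L$. So a retirement in round $\tau+1$ requires $\alpha_iT-1<P_i[\tau]\le\alpha_i\tau+M$ for some $i$.
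\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume $\cG$, take $\tau$ from Lemma~\ref{lem:path}, and consider a coalition $S$. If $S$ has a saturated member, then by~\eqref{eq:sat} no allocation raises her total value by more than $2m+m(T-\tau)\le3m(M+1)/a$.

Otherwise, every $i\in S$ has $P_i[\tau]\ge\alpha_i\tau-M$ and $\lambda_i\ge\alpha_i/m$. By Lemma~\ref{lem:core}, any allocation that $S$ can afford raises the total value of some member by at most
\[
2m(T-\tau)+mM/a+m\le3m(M+1)/a.
\]
So the allocation is in the $\big(0,\frac{3m(M+1)}{aT}\big)$-approximate core. With probability at least $1-\eta$ we have $M\le\sqrt{T\ln(2n/\eta)/2}$, and then $M+1\le2\sqrt{T\ln(2n/\eta)}$.
\end{proof}

\subsection{Coalitions Cannot Gain}

The next lemma takes the place of one-shot truthfulness. It holds on each sample path, so it does not matter what the deviators know.

\begin{lemma}\label{lem:deviation}
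Suppose that $\cG$ holds, no member of $S$ is saturated, and all agents outside $S$ follow the focal profile. Whatever the members of $S$ declare and report, the resulting allocations $A[t]$ satisfy
\[
\sum_{i\in S}\lambda_i\sum_{t\le T}\Big(W_i[t](A[t])-W_i[t](A^\circ[t])\Big)\le3nL.
\]
\end{lemma}
\begin{proof}
Symbols without a circle refer to the run with the deviation. Let $R_t$ be the set of agents outside $S$ who are active after step~2 of round $t$. Each $j\notin S$ belongs to $R_t$ exactly for $t\le\tau_j$, for some $\tau_j\ge0$.

Fix a round $t$. Apply Lemma~\ref{lem:share}(ii) to the \emph{reference} bids, the coalition $S\cup R_t$ and the \emph{actual} allocation $A$:
\[
\sum_{i\in S\cup R_t}b_i^\circ(A)-c(A)\le\sum_{i\in S\cup R_t}s_i^\circ.
\]
Retired agents pay nothing, so $c(A)=\sum_{i\in S\cup R_t}p_i$. Each $j\in R_t$ makes her reference bid, so $b_j^\circ(A)-p_j=s_j$. Hence
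\begin{equation}\label{eq:residual}
\sum_{i\in S}b_i^\circ(A)\le\sum_{i\in S}(p_i+s_i^\circ)+\sum_{j\in R_t}(s_j^\circ-s_j).
\end{equation}

We sum this over $t$. If $\tau_j\ge1$, then (R1) did not retire $j$ in round $\tau_j$. Since surpluses are nonnegative,
\begin{equation}\label{eq:reserve}
\sum_{t\le\tau_j}s_j[t]\ge\pi_j\tau_j-L-m,
\end{equation}
and this is trivially true if $\tau_j=0$. On $\cG$ we also have $\sum_{t\le\tau_j}s_j^\circ[t]\le\pi_j\tau_j+L$. So each $j\notin S$ contributes at most $2L+m\le3L$ in total to the last sum in~\eqref{eq:residual}.

For $i\in S$ we have $\bar p_i(\lambda)=\alpha_i$, so $P_i[T]\le\alpha_iT\le\sum_tp_i^\circ[t]+L$. Since $p_i^\circ+s_i^\circ=b_i^\circ(A^\circ)$, we obtain
\[
\sum_{i\in S}\sum_{t\le T}\big(b_i^\circ(A)-b_i^\circ(A^\circ)\big)\le|S|L+3(n-|S|)L\le3nL.
\]
Applying~\eqref{eq:cap} to the reference run finishes the proof.
\end{proof}

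\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a coalition $S$ and a deviation. Let $U_i'$ and $U_i$ be the utilities with and without the deviation, on the same draws of $(V,c,z)$. If $S$ has a saturated member, give one such member weight $w_i=1$ and the others weight $0$. Otherwise let $w_i=\lambda_i/\sum_{j\in S}\lambda_j$. On $\cG$,
\[
\sum_{i\in S}w_i\sum_{t\le T}\big(W_i(A)-W_i(A^\circ)\big)\le\frac{3nmL}{a}.
\]
This follows from~\eqref{eq:sat} in the first case, and from Lemma~\ref{lem:deviation} and $\lambda_j\ge a/m$ in the second. Passing from $W$ to $V$ adds at most $m$. By Lemma~\ref{lem:path}, passing from the reference run to the focal run adds at most $m(L+1)/a$. Thus $\sum_iw_i(U_i'-U_i)\le6nmL/(aT)$ on $\cG$. Off $\cG$ this sum is at most $m$. The weights are deterministic, so
\[
\sum_{i\in S}w_i\,\E[U_i'-U_i]\le\frac{6nmL}{aT}+\frac{4nm}{T^2}\le\frac{8nmL}{aT}=\eps.
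\]
Hence some member of $S$ gains at most $\eps$.
\end{proof}

\subsection{Every Value-Scaling Equilibrium Is Close to the Core}

Now fix an arbitrary $\eps$-equilibrium in value-scaling strategies $(\lambda_i,\pi_i)$. In its run, define the unspent credits and the missed value of agent $i$ by
\[
k_i=\lfloor\alpha_iT-P_i[T]\rfloor,\qquad Y_i[t]=W_i[t](E\setminus A[t]),\qquad\bar Y_i=\frac1T\sum_{t\le T}Y_i[t].
\]

\begin{lemma}\label{lem:leftover}
For every $i$, $\ \E[k_i\bar Y_i]/T\le\eps'$, where $\eps'=\eps+3m/\sqrt T+2nm/T$.
\end{lemma}
\begin{proof}
Consider the following deviation. Agent $i$ declares reserve $0$ and reports $\lambda_iV_i[t]$, except that she reports $0$ from the round in which her original strategy would have been retired. She can recognize that round from her totals and her values. So far she is never retired, and all bids are exactly as in the original run.

At the first round $t_0$ with $\alpha_iT-P_i[t_0-1]\ge T-t_0+1$, if there is one, she switches to reporting $2$ for every good. For $t\ge t_0$,
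\[
P_i[t-1]\le\alpha_iT-(T-t+1)\le\min\{\alpha_i(t-1),\ \alpha_iT-1\}.
\]
So she stays active, bids $1$, and receives every good from round $t_0$ on. If $k_i\ge1$, then $t_0\le T-k_i+1$. The equilibrium condition therefore gives
\begin{equation}\label{eq:endgame}
\E\sum_{t>T-k_i}Y_i[t]\le\eps T.
\end{equation}

It remains to compare the last $k_i$ rounds of the original run with the whole run. Let $X_t$ be the value that $Y_i[t]$ would take if nobody were newly retired in round $t$. Then $X_t=Y_i[t]$ in all but at most $n$ rounds. Let $\mu_t$ be the expectation of $X_t$ given the first $t-1$ rounds. It depends only on the set of agents active at the start of round $t$. That set shrinks over time, so $\mu_t$ is nondecreasing by Lemma~\ref{lem:share}(iii).

Put $N=\max_t|\sum_{u\le t}(X_u-\mu_u)|$. Since $X_t\in[0,m]$, Doob's $L^2$ inequality gives $\E N\le m\sqrt T$. For every $k\in\{0,\dots,T\}$,
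\[
\sum_{t>T-k}Y_i[t]\ \ge\sum_{t>T-k}\mu_t-2N-nm\ \ge\ \frac kT\sum_{t\le T}\mu_t-2N-nm\ \ge\ k\bar Y_i-3N-2nm.
\]
Set $k=k_i$, take expectations, and use~\eqref{eq:endgame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Let $\zeta=\sqrt{n\eps'/\eta}$. Then $\zeta\ge T^{-1/4}$, so $L/T=O(\zeta)$. We prove the theorem with $\delta=O(\zeta)$. We may assume $\zeta+1/T\le a/2$, since otherwise $\delta=m$ will do.

By Lemma~\ref{lem:leftover} and Markov's inequality, with probability at least $1-\eta$ every agent has $k_i\bar Y_i\le\zeta^2T$. Assume this, and fix a coalition $S$. A member with $\bar Y_i\le\zeta$ gains at most $\zeta+m/T$ from any allocation, so suppose there is no such member. Then every $i\in S$ has $k_i\le\zeta T$, and hence
\[
P_i[T]\ge\alpha_iT-\zeta T-1\ge\alpha_iT/2.
\]
Since $P_i[T]\le m\lambda_iT$, this gives $\lambda_i\ge a/(2m)$.

Let $\tau_i$ be the last round in which $i$ is active after step~2. Then $P_i[T]=P_i[\tau_i]$, so~\eqref{eq:budget} gives $T-\tau_i\le(\zeta T+L+2)/a$. For $\tau=\min_{i\in S}\tau_i$ we get $T-\tau=O(\zeta T)$, and
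\[
\alpha_iT-P_i[\tau]\le\zeta T+1+(T-\tau)=O(\zeta T)\qquad\text{for all }i\in S.
\]
By Lemma~\ref{lem:core}, any allocation that $S$ can afford leaves some member with a gain of $O(\zeta)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The results of this section hold for all distribution-agnostic mechanisms, with arbitrary messages and arbitrary feedback to the agents. The first shows that Theorem~\ref{thm:all}(a), whose bound is polynomial in $n$, cannot be extended to all equilibria.

\begin{theorem}\label{thm:lower}
Fix $\gamma\ge0$. Let $v=\frac1{4(1+\gamma)}$ and $\rho=\frac2ve^{-nv/12}$, and take $n$ so large that $n\rho\le v^2/8$. For $m=2$ and shares $\alpha_i=v/(8n)$, there are distributions $\D_0$ and $\D_1$ with the following property. Suppose that a distribution-agnostic mechanism has, under $\D_0$, an $o(1)$-equilibrium whose allocation is w.h.p.\ in the $(0,o(1))$-approximate core. Then under $\D_1$ it has a $(\rho+o(1))$-equilibrium whose allocation is w.h.p.\ outside the $(\gamma,v/8)$-approximate core.
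\end{theorem}
\begin{proof}
Let $r=v/4$, so that $\alpha_i=r/(2n)$. Good~1 costs $1/(2n)$ per user and is worth $v$ to everyone. Good~2 costs $1/2$ however many agents use it, and is worth $Z_i\sim\mathrm{Bernoulli}(r)$ to agent $i$. The costs of the two goods add. The $Z_i$ are independent under $\D_0$ and all equal under $\D_1$.

Let $\sigma$ be the given equilibrium under $\D_0$. Let $F_i$ be the fraction of rounds in which $i$ gets good~1, and $X$ the fraction in which anyone gets good~2. Feasibility says that $\sum_iF_i\le n(r-X)$. Singleton coalitions force $U_i\ge rv-o(1)$ for all $i$, w.h.p. By the Chernoff bound and the law of large numbers, the fraction of rounds with $\sum_iZ_i>nv/2$ is w.h.p.\ at most $e^{-nv/12}+o(1)$. So w.h.p.
\[
nrv-o(1)\le\sum_iU_i\le nv(r-X)+\tfrac{nv}2X+ne^{-nv/12}+o(1),
\]
which gives $X\le\rho+o(1)$. Then $vF_j\ge U_j-X\ge rv-\rho-o(1)$ for all $j$. As $\sum_jvF_j\le nrv$, w.h.p.
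\begin{equation}\label{eq:low}
vF_i+X\le rv+n\rho+o(1)\le\tfrac32rv+o(1)\qquad\text{for all }i.
\end{equation}

Under $\D_1$, let every agent ignore her $Z_i$ and run $\sigma_i$ on private, independent $\mathrm{Bernoulli}(r)$ draws. The allocation has the same law as before. So each agent's expected utility is at most $\E X\le\rho+o(1)$ below her expected utility under $\D_0$.

Now let agent $i$ deviate. Her true values and the simulated values of the others have joint law $\D_0$. She therefore earns what the same strategy earns against $\sigma_{-i}$ under $\D_0$. Hence the profile is a $(\rho+o(1))$-equilibrium.

By~\eqref{eq:low}, w.h.p.\ $(1+\gamma)U_i+v/8\le\frac78r+o(1)$ for all $i$. The grand coalition can afford good~2 in $\lfloor rT\rfloor$ rounds. Choosing rounds with $Z_i=1$ gives everyone $r-o(1)$ w.h.p., so it blocks.
\end{proof}

The second result, an argument in the style of Hurwicz~\cite{Hurwicz72}, shows that agents need some information about $\D$. In particular, truthful reporting cannot replace value scaling.

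\begin{proposition}\label{prop:knowledge}
No distribution-agnostic mechanism has a strategy profile, independent of $\D$, that for every $\D$ is an $o(1)$-equilibrium whose allocation is w.h.p.\ in the $(0,o(1))$-approximate core. This holds already for $n=2$, $m=3$ and $\alpha_1=\alpha_2=1/6$.
\end{proposition}
\begin{proof}
Each good provided costs $1/3$, so the frequencies of the three goods sum to at most $1$. Under $\D(v_1,v_2)$, agent $i$ always values good $i$ at $1$, good~3 at $v_i$, and the remaining good at $0$. Under $\D(\frac34,\frac34)$ the utilities sum to at most $\frac32$. So one agent, say agent~2, has expected utility at most $\frac34$ for infinitely many $T$.

Now consider $\D(\frac34,\frac13)$. The following claims hold w.h.p.\ and up to $o(1)$. Singletons force $U_1,U_2\ge\frac12$. The pair can obtain $(\frac34x,\,1-\frac23x)$ for any $x\in[0,1]$, which forces $8U_1+9U_2\ge9$. Let $y_k$ be the frequency with which agent~2 gets good $k$. A unit of frequency adds at most $9$ to $8U_1+9U_2$, and at most $8$ unless it is counted in $y_2$ or $y_3$. So $y_2+y_3=1$. Together with $U_2=y_2+y_3/3\ge\frac12$, this gives $y_2\ge\frac14$.

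Under $\D(\frac34,\frac34)$, agent~2 can behave as if $v_2=\frac13$. She then earns $y_2+\frac34y_3\ge\frac{13}{16}-o(1)$, a contradiction.
\end{proof}

\section{Conclusion}

The harmonic loss in the dynamic allocation of public goods comes from requiring truthfulness in each round. With one reserve per agent, an efficient sharing rule reaches the core up to sampling error, and does so in approximate strong equilibrium.

Two questions remain. Our equilibria are approximate, as in~\cite{OLBT}, and we do not know whether exact ones can reach the core. Also, the slack $\rho$ in Theorem~\ref{thm:lower} is exponentially small in $n$ but does not vanish with $T$. It does not rule out a guarantee for all equilibria with much weaker bounds.

\appendix

\section{Proof of Lemma~\ref{lem:share}}\label{app:share}

If $q_e<b_e$, then $e$ lies in a tight set, since otherwise $q_e$ could be increased. Hence $q=b$ outside $A^*$, and $s_i=(b-q)(E_i)$. Part (i) follows from this, the tightness of $A^*$, and $p_i\le c(A^*\cap E_i)\le1$.

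For (ii), use $c(A)\ge q(A)\ge q(A\cap E_S)$ to get
\[
b(A\cap E_S)-c(A)\le(b-q)(A\cap E_S)\le(b-q)(E_S)=\sum_{i\in S}s_i.
\]

For (iii), note that every $A$ satisfies
\[
b(A)-c(A)\le(b-q)(A)\le(b-q)(E)=b(A^*)-c(A^*),
\]
and that equality requires $A$ to be tight. So $A^*$ maximizes $b(\cdot)-c(\cdot)$ and contains every maximizer. Let $A=A^*(b,c)$ and $B=A^*(b',c)$. By submodularity and the optimality of $A$,
\[
b'(A\setminus B)-\big(c(A\cup B)-c(B)\big)\ge b(A\setminus B)-\big(c(A)-c(A\cap B)\big)\ge0.
\]
Thus $A\cup B$ is a maximizer for $b'$, and so $A\subseteq B$.

For (iv), suppose $b_e\ge1$ and $e\notin A^*$. Then $q_e=b_e\ge1\ge c(\{e\})$. So $\{e\}$ is tight, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:all}(b)}\label{app:strong}

We use the following theorem of Edmonds~\cite{Edmonds}. Let $f$ be monotone and submodular on a finite set $S$, with $f(\emptyset)=0$. For an ordering of $S$, its \emph{marginal vector} gives each element the increase in $f$ when that element is added to its predecessors. Then $\{x\in Q(f):x(S)=f(S)\}$ is the convex hull of the marginal vectors.

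Let $f(R)=\E\,c(y\cap E_R)$ for $R\subseteq S$. This function is monotone and submodular, and $f(S)\le\alpha_S$. Replace $S$ by a minimal nonempty subset with this property, and replace $y$ by $y\cap E_S$. Now $f(R)\ge\alpha_R$ for all $R\subsetneq S$.

Take a maximal $x\in Q(f)$ subject to $x_i\le\alpha_i$, and let $R$ be its largest tight set. As in Appendix~\ref{app:share}, $x(S)=f(R)+\alpha_{S\setminus R}$. If $R\ne S$, this is at least $\alpha_S\ge f(S)$. So in either case $x(S)=f(S)$, and $x$ is the expected marginal vector of some random ordering of $S$.

The coalition deviates as follows. All members declare reserve $0$. In each round they draw $y$ from its conditional law given their values and the cost function, and they independently draw the ordering. They list the elements of $y$ agent by agent in that order. Let $g_e$ be the marginal cost of $e$ along this list, with $g_e=0$ outside $y$. Then
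\[
g\in Q(c),\qquad g(y)=c(y),\qquad g_i(E)\le1,\qquad\E\,g_i(E)=x_i\le\alpha_i .
\]
The members report $g/(1-1/T)$.

While all members are active, the bids satisfy $b\ge g$. On bids $g$ the sharing rule returns $q=g$, for which $y$ is tight. By Lemma~\ref{lem:share}(iii), $y$ is therefore allocated whatever the other agents do. Member $i$ pays at most $g_i(E)+2/T$ per round.

By Hoeffding's maximal inequality, with probability $1-O(1/T)$ we have $P_i[t]\le\alpha_it+L$ for all $t$ and all $i\in S$. On this event no member is retired before round $T-(L+1)/a$. So each member has expected utility at least $\E\,V_i(y)-O(L/T)$. In an $\eps$-strong equilibrium, this is at most $u_i+\eps$ for some $i\in S$.\qed

\section{Proof of Corollary~\ref{cor:variants}}\label{app:variants}

(a) Set $z\equiv1$. In the proof of Theorem~\ref{thm:main}, the randomness of $z$ was used only for continuity in Lemma~\ref{lem:scales}. For fixed $\lambda$ and $c$, the set of $V$ for which $z=1$ is a jump meets each ray from the origin in at most $nm$ points. It is therefore Lebesgue-null, and the lemma still holds.

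Let each agent report $\min\{\lambda_iV_e,1\}$ for $e\in E_i$. She applies (R1) and (R2) to her own totals with the focal reserve, and reports zero forever once either rule fires. Payments are at most $1$, so (R2) takes effect no later than the budget check of the reduction. These agents thus bid exactly as in Algorithm~1. The only fact about deviators used in Lemma~\ref{lem:deviation} is $P_i[T]\le\alpha_iT$, which the reduction enforces. So the proof of Theorem~\ref{thm:main} applies unchanged.

\medskip\noindent
(b) Let $T_0=\lceil\sqrt T\rceil$ and $\Gamma=mT^3/a$. For the first $T_0$ rounds the principal allocates nothing and records the largest number $r_i$ reported by each agent. She sets
\[
\ell_i=\max\{0,\lceil\log_\Gamma(r_i/T)\rceil\},
\]
with $\ell_i=0$ if $r_i=0$. She then runs Algorithm~1 with horizon $T-T_0$, using the reserve $\min\{m,\ell_i/T\}$ for agent $i$ and dividing that agent's reports by $\Gamma^{\ell_i}$.

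Let $(\lambda_i,\pi_i)$ be focal for horizon $T-T_0$. Agent $i$ reports $\Gamma^\ell\lambda_iV_i[t]$ throughout, where $\ell=\lfloor T\pi_i\rfloor$. If her values are almost surely zero, then $\ell_i=0=\ell$. Otherwise, w.h.p.\ one of her values in the first $T_0$ rounds is at least $1/T$. Since $\lambda_i\in[a/m,T]$, we then have $r_i/T\in(\Gamma^{\ell-1},\Gamma^\ell]$, so again $\ell_i=\ell$.

Hence, w.h.p., every agent who does not deviate plays her focal strategy with the reserve rounded down by at most $1/T$. Lemma~\ref{lem:path} is unaffected, and~\eqref{eq:reserve} weakens by at most $1$. A deviation amounts to some choice of reserves and reports, so Lemma~\ref{lem:deviation} covers it.

Finally, a blocking coalition has $T_0$ more rounds and $\alpha_ST_0$ more budget than in the shortened instance. This adds at most $mT_0+\alpha_iT_0/\lambda_i\le2mT_0=o(T)$ to the bound of Lemma~\ref{lem:core}, and at most $mT_0$ to the gain of a saturated agent.\qed

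\end{document}
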